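# A short proof of the Healy–Hruska theorem on cusped spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Healy and Hruska proved that all cusped spaces of a finitely generated relatively hyperbolic group are equivariantly quasi-isometric, and that cusped Cayley graphs and negatively curved symmetric spaces are cusped spaces. We give a short proof, based on one estimate that follows from the four-point inequality with one point at infinity. Their main theorem has a last clause, on relatively quasiconvex subgroups. We show that this clause is false as stated, and we replace it by a necessary and sufficient condition.

## 1. Introduction

### Definitions

We write $a\approx b$ if $|a-b|$ is bounded independently of the variables, and we say *near* for "within uniformly bounded distance of". We put $a^+=\max\{a,0\}$. Geodesics have unit speed. The frontier of a set $B$ is $\operatorname{Fr}B$, and $N_R$ denotes the closed $R$-neighbourhood. A map is *roughly equivariant* if it is equivariant up to uniformly bounded error.

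A *hyperbolic space* is a proper geodesic space $X$ such that, for some $\delta$ and all $x,y,z,w$,
$$d(x,z)+d(y,w)\le \max\{d(x,y)+d(z,w),\ d(y,z)+d(x,w)\}+\delta. \tag{1}$$
It is *visual* if every point is near a geodesic ray issuing from a base point $o$. By thin triangles, the choice of $o$ does not matter.

The *height function* of a ray $c$ is
$$h(x)=\lim_{T\to\infty}\bigl(T-d(x,c(T))\bigr).$$
It is 1-Lipschitz, and $h(c(t))=t$. A *horoball* centred at $c(\infty)$ is an open set $B$ such that, for some $C$,
$$\{h>C\}\subset B\subset\{h>-C\}. \tag{2}$$
Replacing $c$ by an asymptotic ray changes only $C$. The coarse horofunctions of [HH] are at bounded distance from $h$, so their horoballs satisfy (2).

Let $\Gamma$ be a finitely generated group and $\mathbb P$ a finite family of subgroups. A *weak cusped space* for $(\Gamma,\mathbb P)$ is a visual hyperbolic space $X$ with a proper isometric action of $\Gamma$ that is *cusp uniform*. This means:

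* $\mathbb P$ represents the conjugacy classes of maximal parabolic subgroups. A subgroup is parabolic if its orbits accumulate at exactly one boundary point, called a parabolic point.
* There is an invariant family $\mathcal B$ of disjoint horoballs, one at each parabolic point, such that $\Gamma$ acts cocompactly on the complement of their union $U$.

Thus each $P\in\mathbb P$ is the stabilizer of a horoball $B_P\in\mathcal B$, and the $B_P$ represent the distinct orbits in $\mathcal B$.

The pair is *relatively hyperbolic* if such an $X$ exists. We assume that $\Gamma$ is infinite and that each $P$ is a proper subgroup, since finite and parabolic groups have no visual model. Each $P$ is finitely generated [O]. Fix a word length $|\cdot|_P$ and put
$$\lambda_P(p)=\log\max\{1,|p|_P\}.$$

The space $X$ is a *cusped space* if it has *constant horospherical distortion*: for each $P\in\mathbb P$ there is a bilipschitz homeomorphism $f_P$ of $[0,\infty)$ with
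$$d(o,po)\approx 2f_P(\lambda_P(p))\qquad(p\in P). \tag{D}$$
This is [HH, Definition 7.5] after taking logarithms, with $f_P=\frac12g^{-1}$ for the function $g$ used there. It does not depend on the base point or on the word length.

Take a finite generating set of $\Gamma$ that meets each $P$ in a generating set, and use the latter to define $|\cdot|_P$. The *cusped Cayley graph* $Y=Y(\Gamma,\mathbb P)$ is the Cayley graph with extra vertices $(\gamma,P,n)$ of *depth* $n\ge1$, for $\gamma\in\Gamma$ and $P\in\mathbb P$. We put $(\gamma,P,0)=\gamma$. There are two kinds of extra edges:

* *vertical* edges from $(\gamma,P,n)$ to $(\gamma,P,n+1)$;
* *horizontal* edges from $(\gamma,P,n)$ to $(\gamma p,P,n)$, whenever $n\ge1$, $1\ne p\in P$ and $\lambda_P(p)\le n$.

As in [HH] we use the base $e$. The base 2 of [GM] works in the same way.

Finally, a *quasi-isometry of pairs* is a quasi-isometry $\Gamma\to\Gamma'$ such that both it and a quasi-inverse carry each peripheral coset $\gamma P$ into a uniform neighbourhood of a peripheral coset.

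### Results

The following is Theorem 1.1(1)–(3) of [HH], together with its Theorem 1.2 in the precise form given in Theorem 9.4 there.

**Theorem A** (Healy–Hruska). *Let $(\Gamma,\mathbb P)$ be relatively hyperbolic, with $\Gamma$ finitely generated.*

1. *The cusped Cayley graph is a cusped space.*
2. *If $\Gamma$ is a lattice in the isometry group of a negatively curved symmetric space $X$, with its standard peripheral structure, then $X$ is a cusped space.*
3. *There is a roughly equivariant quasi-isometry between any two cusped spaces for $(\Gamma,\mathbb P)$.*

*Moreover, every quasi-isometry of pairs $\phi\colon(\Gamma,\mathbb P)\to(\Gamma',\mathbb P')$ extends to a quasi-isometry between any cusped spaces for the two pairs. If $\phi$ is roughly equivariant with respect to a homomorphism (for example, if $\phi$ is an isomorphism), then so is the extension.*

The remaining clause, [HH, Theorem 1.1(4)], says that the inclusion of a finitely generated relatively quasiconvex subgroup induces a quasi-isometric embedding of cusped spaces.

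**Theorem B.**

*(a) That clause is false as stated.*

*(b) Let $X$ be a weak cusped space for $(\Gamma,\mathbb P)$. Let $(H,\mathbb Q)$ be a finitely generated relatively quasiconvex subgroup with its induced structure. A roughly $H$-equivariant quasi-isometric embedding $Y(H,\mathbb Q)\to X$ exists if and only if every $Q\in\mathbb Q$, with its own word length, satisfies* (D) *in $X$.*

*In particular, the clause holds whenever each $Q$ is undistorted in the maximal parabolic subgroup of $\Gamma$ that contains it.*

### Previous proofs, and what is new

The idea of extending a map along vertical rays is due to Cannon–Cooper [CC] and Schwartz [S], and we use it too. Groff [G] extends quasi-isometries of pairs to cusped Cayley graphs. Groves–Manning–Sisto [GMS, Appendix A] compare the standard explicit models. Mackay–Sisto [MS] also treat embeddings, for horoballs that are assumed to satisfy an explicit distance formula. Das–Simmons–Urbański [DSU] prove related results on boundary maps for CAT(−1) spaces.

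For arbitrary cusped spaces, the only proof I know is that of [HH]. It has four stages:

* constructing invariant horofunctions by convergence dynamics (Proposition 3.9);
* developing the theory of bounded parabolic actions, using a lemma of Bowditch (Section 5);
* introducing "constant horospherical dilation" and proving it equivalent to (D) (Proposition 7.7);
* applying Schwartz's argument in each horoball and gluing the results (Section 9).

Our proof needs none of the first three stages. Lemma 1 gives a distance estimate valid in every horoball, with no group present. Lemma 2 is a packing argument. Part 3 of Theorem A then follows by the usual proof of the Švarc–Milnor lemma. Lemma 1 also yields (D) in both families of examples. This proof and Theorem B are the new contributions. The inequality behind Lemma 1 is the standard one for Gromov products based at infinity [BS, Chapter 3].

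We use no result of [HH]. The proof of part 3, in Sections 2 and 3, starts from the definitions. For parts 1 and 2 we use the classical facts that make these spaces examples of relative hyperbolicity, and the Iwasawa decomposition. These are stated in Section 5 and are inputs to [HH] as well. We also use thin triangles, the Morse lemma and the Švarc–Milnor lemma [BH]. We do not treat the separate results of [HH] on lattice recognition and uniform perfectness.

## 2. Two lemmas

**Lemma 1.** *Let $B$ be a horoball in a hyperbolic space, with $h$ and $C$ as in (2), and put $K=4C+4\delta$. Let $t\ge0$, and let $\alpha,\beta$ be geodesic segments of length at least $2t$ that start on $\operatorname{Fr}B$ and end in $\overline B$. Put $D=d(\alpha(0),\beta(0))$. Then*
$$|h(\alpha(t))-t|\le K$$
*and*
$$(D-2t)^+\le d(\alpha(t),\beta(t))\le (D-2t)^++K.$$

*Proof.* Put $\tau(x,y)=d(x,y)+h(x)+h(y)$. Taking $w=c(T)$ in (1) and letting $T\to\infty$ gives
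$$\tau(x,z)\le\max\{\tau(x,y),\tau(y,z)\}+\delta. \tag{3}$$

Let $\alpha$ run from $u$ to $v$ and have length $L$, and put $x=\alpha(t)$. By (2), $|h(u)|\le C$ and $h(v)\ge -C$. Applied to $u,x,v$, inequality (3) says
$$h(x)+\delta\ge\min\{L-t+h(v),\ t+h(u)\}\ge t-C.$$
Also $h(x)\le t+C$, because $h$ is 1-Lipschitz. This proves the first claim.

Put $u'=\beta(0)$ and $x'=\beta(t)$. Applying (3) twice, along $x,u,u',x'$, gives
$$\tau(x,x')\le\max\{2t,D\}+2C+2\delta.$$
Subtracting $h(x)+h(x')\ge 2t-2C-2\delta$ gives the upper bound on $d(x,x')$. The lower bound is the triangle inequality. ∎

For a horoball $B\ne X$, we always choose the ray $c$ so that $c(0)\in\operatorname{Fr}B$ and $c(t)\in B$ for $t>0$. To do so, take any ray from outside $B$ to the centre, and restart it at its last point outside $B$. If an isometry $p$ preserves $B$, then Lemma 1 applies to initial segments of $c$ and $pc$, for every $t$.

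*Remark.* Condition (D) is unchanged if distances are measured by paths inside $\overline B$. Indeed, let $D=d(c(0),pc(0))$ and $t=D/2+C+K+1$. A geodesic from $c(t)$ to $pc(t)$ has length at most $K$, so it lies in $B$. Going up $c$, across, and down $pc$ gives a path in $\overline B$ of length $\approx D$.

Now let $X$ be a weak cusped space. There are finitely many orbits of horoballs, so we may use the same $C$ and $K$ for all of them. The horoballs are open and disjoint, so their frontiers lie in $X\setminus U$. Fix $o\in X\setminus U$. By cocompactness, every point of $X\setminus U$ is near $\Gamma o$.

**Lemma 2.**

*(a) A bounded set meets the frontiers of only finitely many $B\in\mathcal B$.*

*(b) Fix $H\le\Gamma$, $B\in\mathcal B$ and $R>0$. Every point of $\operatorname{Fr}B\cap N_R(Ho)$ is near $\operatorname{Stab}_H(B)\,o$. In particular, every point of $\operatorname{Fr}B_P$ is near $Po$.*

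*Proof.* (a) From a point of $\operatorname{Fr}B$, travel for time $C+K+2$ towards a distant point of the ray $c$. By Lemma 1 and (2), we reach the centre of a unit ball contained in $B$. For distinct horoballs these balls are disjoint. A bounded subset of a proper space contains only finitely many disjoint unit balls.

(b) Suppose $u\in\operatorname{Fr}B$ and $d(u,\gamma o)\le R$, with $\gamma\in H$. Then the frontier of $\gamma^{-1}B$ meets $N_R(o)$. By (a), only finitely many $H$-translates of $B$ have this property, say $\gamma_1^{-1}B,\dots,\gamma_k^{-1}B$ with $\gamma_i\in H$. Hence $\gamma=p\gamma_i$ for some $i$ and some $p\in\operatorname{Stab}_H(B)$. So $d(u,po)\le R+\max_i d(o,\gamma_io)$. ∎

## 3. All cusped spaces are equivariantly quasi-isometric

Let $X$ be a cusped space, and let $c_P$ be the ray chosen for $B_P$. Define a $\Gamma$-equivariant map on the vertices of $Y$ by
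$$\pi(\gamma)=\gamma o,\qquad \pi(\gamma,P,n)=\gamma\,c_P(f_P(n))\quad(n\ge1).$$
Note that $\pi(\gamma)\notin U$, whereas $\pi(\gamma,P,n)\in\gamma B_P$ for $n\geq 1$.

**Proposition 3.** *The map $\pi$ is a quasi-isometry.*

*Proof.* We drop the subscript $P$ when it is clear. Lemma 1 and (D) give
$$d\bigl(\pi(1,P,n),\pi(p,P,n)\bigr)\approx 2\bigl(f(\lambda(p))-f(n)\bigr)^+\qquad(p\in P,\ n\ge1). \tag{4}$$

**Step 1: $\pi$ is Lipschitz.** We check that the endpoints of each edge have images at bounded distance. Edges that meet $\Gamma$ fall into finitely many orbits. For the other vertical edges, use that $f$ is Lipschitz. For horizontal edges, the right side of (4) is zero.

**Step 2: if $d(\pi y,\pi y')\le r$, then $d_Y(y,y')$ is bounded in terms of $r$.** Let $y$ and $y'$ have depths $n\ge m$. Fix $n_0\ge1$ with $f_P(n_0)>r+C$ for all $P$.

Suppose $n<n_0$. Then $y,y'$ are within $n_0$ of elements $\gamma,\gamma'\in\Gamma$, and Step 1 bounds $d(\gamma o,\gamma'o)$. By properness, $\gamma^{-1}\gamma'$ lies in a finite set depending only on $r$. This bounds $d_Y(y,y')$.

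Suppose $n\ge n_0$, and translate so that $y=(1,P,n)$. Then $h(\pi y')\ge f(n)-r>C$, so $\pi y'\in B_P$. The horoballs are disjoint, so $y'=(p,P,m)$ with $p\in P$ and $m\ge1$. Lemma 1 gives $h(\pi y')\le f(m)+K$, and therefore
$$f(n)-f(m)\le r+K.$$
It follows that the left side of (4) is at most $2r+K$. Since $f$ is increasing and bilipschitz, there is an integer $k=k(r)$ with $n-m\le k$ and $\lambda(p)\le n+k$. Crossing horizontally at depth $n+k$ shows that $d_Y(y,y')\le3k+1$.

**Step 3: every $x\in X$ is near the image of $\pi$.** Since $X$ is visual, we may assume that $x$ lies on a ray from $o$. If $x\notin U$, then $x$ is near $\Gamma o$.

Otherwise, consider the excursion of the ray into the horoball containing $x$. It is either a segment with both ends on the frontier, or a ray starting on the frontier. Parametrize it as $\alpha$, starting from the end nearer to $x$. Then $x=\alpha(t)$, and $\alpha$ has length at least $2t$.

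Translate so that the horoball is $B_P$. By Lemma 2(b), $\alpha(0)$ is near $pc(0)$ for some $p\in P$. By Lemma 1, $x$ is near $pc(t)$. Since $f$ is Lipschitz and onto, $pc(t)$ is near some $\pi(p,P,n)$.

**Step 4: the lower bound.** Cut a geodesic from $\pi y$ to $\pi y'$ into at most $d(\pi y,\pi y')+1$ pieces of length at most 1. By Step 3, the subdivision points are near points $\pi y_i$, where the first $y_i$ is $y$ and the last is $y'$. Step 2 bounds each $d_Y(y_i,y_{i+1})$ by a constant $L$. Hence
$$d_Y(y,y')\le L\bigl(d(\pi y,\pi y')+1\bigr).$$
Together with Steps 1 and 3, this proves the proposition. ∎

A quasi-inverse $\bar\pi$ of an equivariant quasi-isometry is roughly equivariant. If $X'$ is a second cusped space, with map $\pi'$, then $\pi'\bar\pi\colon X\to X'$ is a roughly equivariant quasi-isometry. This proves **Theorem A(3)**.

## 4. Quasi-isometries of pairs

By Proposition 3, it suffices to prove the last assertion of Theorem A for cusped Cayley graphs. There it is a check on edges, essentially as in [G].

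For a peripheral coset $A=\gamma P$, write $(\gamma,A,n)$ for $(\gamma,P,n)$, and let $d_A(\gamma,\gamma p)=|p|_P$. We use two observations.

* **(i)** On $A$, the metric $d_A$ is bounded in terms of $d_\Gamma$, uniformly in $A$. This holds because balls in $\Gamma$ are finite.
* **(ii)** An infinite set $E\subset\Gamma$ lies in a bounded neighbourhood of at most one peripheral coset. Indeed, if $E$ is near $\gamma P$, then $Eo$ accumulates in $X$ exactly at the centre of $\gamma B_P$.

For each $A$, choose a peripheral coset $A'\subset\Gamma'$ and a map $\phi_A\colon A\to A'$ uniformly close to $\phi|_A$. Apply (i) to the images of $d_A$-adjacent points. This shows that the maps $\phi_A$ are $e^k$-Lipschitz from $d_A$ to $d_{A'}$, for a single integer $k\ge0$. Extend $\phi$ by
$$\hat\phi(\gamma,A,n)=(\phi_A(\gamma),A',n)\qquad(n\ge1).$$
The ends of a horizontal edge go to points at distance at most $2k+1$. The ends of vertical edges and Cayley edges also go to points at bounded distance. So $\hat\phi$ is Lipschitz.

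Extend a quasi-inverse $\psi$ in the same way. The map $\psi_{A'}\phi_A$ moves points a uniformly bounded $d_\Gamma$-distance. By (ii) its target coset is $A$, and by (i) it moves points a uniformly bounded $d_A$-distance. Thus $\hat\psi\hat\phi$ is at bounded distance from the identity. By symmetry, so is $\hat\phi\hat\psi$. Hence $\hat\phi$ is a quasi-isometry.

Finally, suppose that $\phi$ is roughly equivariant with respect to a homomorphism $\rho$. For $g\in\Gamma$ and $\gamma\in A$, the points $\phi_{gA}(g\gamma)$ and $\rho(g)\phi_A(\gamma)$ are uniformly close in $\Gamma'$. By (ii), $(gA)'=\rho(g)A'$. By (i), the two points are uniformly close in the metric of this coset. So $\hat\phi$ is roughly equivariant. ∎

## 5. The two families of examples

### The cusped Cayley graph: Theorem A(1)

We use the standard equivalence of definitions of relative hyperbolicity ([GM, Theorem 3.25]; see also [H, §§4–5]): *the graph $Y$ is hyperbolic, and $\mathbb P$ represents the conjugacy classes of maximal parabolic subgroups for the action on $Y$.*

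*Horoballs.* Let $B$ be the set of points of positive depth above the coset $P$, and let $c$ be the vertical ray in it above $1$. Then $h(p,P,n)\in[n-1,n]$. Every path into $B$ passes through $P$, so $h\le0$ outside $B$. Thus $B$ is a horoball with frontier $P$. The complement of all such sets and their translates is the Cayley graph, on which $\Gamma$ acts cocompactly.

*Visuality.* If $\mathbb P=\emptyset$, then $Y$ is an infinite Cayley graph and contains a geodesic line. Otherwise there are at least two horoballs, hence at least two boundary points, so each $c_P$ is asymptotic to a geodesic line. In both cases every point of $Y$ is near a translate of one of finitely many lines. By thin ideal triangles, every line is near the union of two rays from $1$. So $Y$ is visual.

*Distortion.* Let $p\in P$ and $D=d_Y(1,p)$. Crossing at depth $\lceil\lambda(p)\rceil$ gives $D\le2\lambda(p)+3$. Conversely, put $n=\lceil D/2+K\rceil+1$. By Lemma 1, the vertices $(1,P,n)$ and $(p,P,n)$ are joined by a path of length at most $K$. This path stays in $B$, at depth at most $n+K$. Hence $|p|_P\le Ke^{n+K}$. The two bounds give
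$$d_Y(1,p)\approx2\lambda_P(p), \tag{5}$$
which is (D). ∎

### Symmetric spaces: Theorem A(2)

By Garland–Raghunathan [GR], *a lattice acts cusp uniformly on $X$, with the usual Riemannian horoballs.* The space $X$ is visual because geodesics extend. It remains to prove (D). As in [S] and [HH], the reason is that a Carnot metric on the horosphere scales exactly.

Fix $B=B_P$, its ray $c$, and $o=c(0)$. After rescaling $X$, the rank one Iwasawa decomposition gives the following (see [He] and [BH, Chapter II.10]).

* A simply connected nilpotent group $N$ of isometries preserves $B$ and acts simply transitively on $\operatorname{Fr}B$. Its Lie algebra is $V\oplus Z$, where $Z=[V,V]$ is central and possibly zero.
* The transvections $a_t$ along $c$ satisfy $a_to=c(t)$ and $a_t\exp(v+z)a_{-t}=\exp(e^tv+e^{2t}z)$.
* The stabilizer of $B$ in $\operatorname{Isom}(X)$ is $N\rtimes M$, where $M$ is compact, fixes $o$, and preserves $V$ and $Z$.

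Fix an $M$-invariant Euclidean norm on $V\oplus Z$. For $g\in N$, put
$$\|g\|=\inf\Bigl\{\sum|v_i| : g=\exp v_1\cdots\exp v_k,\ v_i\in V\Bigr\}.$$
Then $\|\exp(v+z)\|$ is comparable to $|v|+|z|^{1/2}$. The lower bound follows from
$$\prod_i\exp v_i=\exp\Bigl(\sum_i v_i+\tfrac12\sum_{i<j}[v_i,v_j]\Bigr).$$
For the upper bound, choose a basis of $Z$ consisting of brackets, and write $\exp(\pm s^2[v,w])$ as the commutator of $\exp(\pm sv)$ and $\exp(sw)$.

So $\|g^{-1}g'\|$ is a proper length metric on $N\cong\operatorname{Fr}B$. It induces the usual topology and is invariant under $N\rtimes M$. The group $P$ acts on it properly, and cocompactly by Lemma 2(b). The Švarc–Milnor lemma gives
$$\lambda_P(p)\approx\log\max\{1,\|g\|\}\qquad\text{when } po=go. \tag{6}$$

Choose $R$ so large that $d(o,go)>K$ whenever $\|g\|=R$. By compactness, $d(o,go)\le K'$ for some $K'$ whenever $\|g\|\le R$. Now suppose $\|g\|=Re^t$ with $t\ge0$. Then $\|a_{-t}ga_t\|=R$, so
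$$K<d(c(t),gc(t))\le K'.$$
By Lemma 1, $2t<d(o,go)\le2t+K'$. Hence $d(o,go)\approx2\log\max\{1,\|g\|\}$ for all $g\in N$. With (6), this is (D).

This completes the proof of Theorem A. ∎

## 6. Relatively quasiconvex subgroups

We use definition (QC-3) of [H]. A subgroup $H\le\Gamma$ is *relatively quasiconvex* if there is $\mu$ such that every geodesic $\sigma$ in $X$ with endpoints in $Ho$ satisfies
$$\sigma\setminus U\subset N_\mu(Ho).$$
By [H, §7], this does not depend on the weak cusped space $X$.

The *induced structure* $\mathbb Q$ consists of the groups $Q=\operatorname{Stab}_H(B_Q)$, where the $B_Q$ represent the $H$-orbits of horoballs with infinite $H$-stabilizer. The family $\mathbb Q$ is finite, and $(H,\mathbb Q)$ is relatively hyperbolic [H, Theorem 9.1]. As with $\Gamma$, we exclude finite and parabolic $H$.

### Proof of Theorem B(a)

Let
$$P=\langle a,b\mid bab^{-1}=a^2\rangle,\qquad \Gamma=P*\langle z\rangle,\qquad H=\langle a\rangle*\langle z\rangle,$$
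where $z$ has infinite order. The free product $\Gamma$ is hyperbolic relative to $\{P\}$. For the generators $a,b,z$, its cusped Cayley graph is a tree of combinatorial horoballs joined by $z$-edges.

By normal forms in free products, a geodesic between two points of $H$ consists of $z$-edges and segments in combinatorial horoballs, all with endpoints in $H$. By Lemma 1, the points of such a segment at distance more than $C+K$ from both its ends lie in $U$. So $H$ is relatively quasiconvex. We may take $Q=H\cap P=\langle a\rangle$ as a member of its induced structure.

Put $q_n=a^{2^n}=b^nab^{-n}$. Then $|q_n|_Q=2^n$, while $|q_n|_P\le2n+1$. By (D), the displacement of a base point under $q_n$ grows linearly in $n$ in every cusped space for $H$. It is $O(\log n)$ in every cusped space for $\Gamma$.

So no quasi-isometric embedding of these spaces agrees with the inclusion on an $H$-orbit, even up to bounded error. In particular, none is roughly equivariant. ∎

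In [HH], the clause is deduced from the characterization of relative quasiconvexity in [AGM, MM]. That characterization says that the induced map has quasiconvex image, which is weaker than being a quasi-isometric embedding.

### Proof of Theorem B(b)

*Sufficiency.* Define $\pi\colon Y(H,\mathbb Q)\to X$ as in Section 3, using the horoballs $B_Q$ and the functions $f_Q$. Steps 1 and 2 did not use cocompactness or visuality, and they apply unchanged to $H$. Step 4 needs only that geodesics between points of the image stay near the image. The rays $\gamma c_Q$, for $\gamma\in H$, lie near the image and start near $Ho$. By thin polygons, it is therefore enough to treat a point $x$ on a geodesic with endpoints in $Ho$.

If $x\notin U$, then $x\in N_\mu(Ho)$. Otherwise $x$ lies on an excursion into a horoball $B$, with endpoints $u,v\in\operatorname{Fr}B\cap N_\mu(Ho)$. By Lemma 2(a), such horoballs lie in finitely many $H$-orbits. After translating by $H$, we may assume that $B$ belongs to a fixed finite list, each member of which is some $B_Q$ or has finite $H$-stabilizer.

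By Lemma 2(b), $u$ and $v$ are near $\operatorname{Stab}_H(B)\,o$. If this stabilizer is finite, then $u$, $v$, and hence $x$, are near $o$. If $B=B_Q$, then Lemma 1 shows, as in Step 3, that $x$ is near $qc_Q(t)$ for some $q\in Q$ and $t\ge0$. In both cases $x$ is near the image.

*Necessity.* Let $F$ be a roughly equivariant quasi-isometric embedding, and fix $Q\in\mathbb Q$. Put $y_n=(1,Q,n)$ and $r_n=d(Fy_0,Fy_n)$. The Morse lemma, applied to the image of the vertical ray, gives
$$r_n-r_m\approx d(Fy_m,Fy_n)\qquad(m\le n).$$
For a large fixed integer $k$, the increments $r_{(j+1)k}-r_{jk}$ therefore lie between two positive constants. Linear interpolation of the values $f(jk)=r_{jk}$ gives a bilipschitz homeomorphism $f$ of $[0,\infty)$ with $f(n)\approx r_n$.

For $1\ne q\in Q$, put $n=\lceil\lambda_Q(q)\rceil$. Consider the path that goes from $y_0$ up to $y_n$, across to $qy_n$, and down to $qy_0$. By (5), its length exceeds the distance between its endpoints by a bounded amount. So it is a uniform quasigeodesic. The Morse lemma and rough equivariance give
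$$d(o,qo)\approx d(Fy_0,Fqy_0)\approx d(Fy_0,Fy_n)+d(Fqy_n,Fqy_0)\approx2r_n\approx2f(\lambda_Q(q)).$$
This is (D) for $Q$.

*The undistorted case.* Suppose that $X$ is a cusped space and that $Q$ is undistorted in $gPg^{-1}$. Then $\lambda_P(g^{-1}qg)\approx\lambda_Q(q)$, so (D) for $P$ implies (D) for $Q$. If this holds for every $Q$, then $\pi$ is a quasi-isometric embedding that extends the inclusion. By Proposition 3, we may replace $Y(H,\mathbb Q)$ by any cusped space for $(H,\mathbb Q)$. ∎

## References

[AGM] I. Agol, D. Groves, J. F. Manning, *Residual finiteness, QCERF and fillings of hyperbolic groups*, Geom. Topol. 13 (2009).

[BH] M. R. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BS] S. Buyalo, V. Schroeder, *Elements of Asymptotic Geometry*, EMS, 2007.

[CC] J. W. Cannon, D. Cooper, *A characterization of cocompact hyperbolic and finite-volume hyperbolic groups in dimension three*, Trans. Amer. Math. Soc. 330 (1992).

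[DSU] T. Das, D. Simmons, M. Urbański, *Tukia's isomorphism theorem in CAT(−1) spaces*, Ann. Acad. Sci. Fenn. Math. 41 (2016).

[G] B. Groff, *Quasi-isometries, boundaries and JSJ-decompositions of relatively hyperbolic groups*, J. Topol. Anal. 5 (2013).

[GM] D. Groves, J. F. Manning, *Dehn filling in relatively hyperbolic groups*, Israel J. Math. 168 (2008).

[GMS] D. Groves, J. F. Manning, A. Sisto, *Boundaries of Dehn fillings*, Geom. Topol. 23 (2019).

[GR] H. Garland, M. S. Raghunathan, *Fundamental domains for lattices in (ℝ-)rank 1 semisimple Lie groups*, Ann. of Math. 92 (1970).

[H] G. C. Hruska, *Relative hyperbolicity and relative quasiconvexity for countable groups*, Algebr. Geom. Topol. 10 (2010).

[He] E. Heintze, *On homogeneous manifolds of negative curvature*, Math. Ann. 211 (1974).

[HH] B. B. Healy, G. C. Hruska, *Cusped spaces and quasi-isometries of relatively hyperbolic groups*, arXiv:2010.09876.

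[MM] J. F. Manning, E. Martínez-Pedroza, *Separation of relatively quasiconvex subgroups*, Pacific J. Math. 244 (2010).

[MS] J. M. Mackay, A. Sisto, *Maps between relatively hyperbolic spaces and between their boundaries*, arXiv:2012.11902.

[O] D. Osin, *Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems*, Mem. Amer. Math. Soc. 179 (2006).

[S] R. E. Schwartz, *The quasi-isometry classification of rank one lattices*, Publ. Math. IHÉS 82 (1995).
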